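\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Specialness of symmetric powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadorel, Campana and Rousseau showed that a projective manifold $X$ is special exactly when its symmetric powers $X_m$ are, unless its core is a curve, in which case $X_m$ is special for large $m$. We give a short proof of this theorem, including the determination of the core of $X_m$ when that of $X$ is not a curve. If the core has dimension at least two, we take the exterior product of the conjugates of a differential form. If it is a curve, we use a multisection. Neither orbifold bases nor the theory of quotient singularities are needed.
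\end{abstract}

\maketitle

\section{Introduction}

Arapura and Archava \cite{AA03} proved that the symmetric powers $X_m$ of a complex projective manifold $X$ of dimension at least $2$ have Kodaira dimension $m\,\kappa(X)$. Thus they are of general type when $X$ is. At the other end of the classification lie the \emph{special} varieties of Campana \cite{Cam04}, those whose core is a point. Their symmetric powers were studied by Cadorel, Campana and Rousseau, and the purpose of this note is to give a simpler proof of the first main theorem of \cite{CCR}. We state it together with its refinement on the core map.

\begin{theorem}[Cadorel--Campana--Rousseau]\label{main}
Let $X$ be a complex projective manifold of dimension $n\geq 2$, let $c:X\dashrightarrow B$ be its core map, and let $p=\dim B$.
\begin{enumerate}
\item If $p=0$, that is, if $X$ is special, then every $X_m$ is special.
\item If $p\geq 2$, then $c_m:X_m\dashrightarrow B_m$ is the core map of $X_m$ for every $m\geq1$. In particular, no $X_m$ is special.
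\item If $p=1$, then $X_m$ is special for all large $m$, although $X$ is not.
\end{enumerate}
Hence, if the core of $X$ is not a curve, $X$ is special if and only if some $X_m$ is.
\end{theorem}

The main point is (2), where certain differential tensors must be shown to have no poles on a resolution of $X_m$. The proof in \cite{CCR} passes to neat models of $c$, computes the orbifold base of $c^m$, and puts $c$ in a local monomial form. It then adapts the proof of Weissauer's version \cite{Wei86} of the Reid--Tai criterion, and checks its hypothesis with the eigenvalue computation of \cite{AA03}.

We work instead with the degree $m$ map $X\times X_{m-1}\to X_m$, on arbitrary smooth models. In codimension one, such a map is given on each sheet by $(t,w)\mapsto(t^\ell,w)$. The $\ell$ conjugates of a $1$-form agree modulo $(t,dt)$, so the product of the conjugates of $p$ such forms lies in $(t,dt)^{p(\ell-1)}$. Since $p(\ell-1)\geq\ell$ for $p,\ell\geq2$, no pole appears. This yields the following statement, in which the fibres of $f$ are arbitrary.

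\begin{theorem}\label{gentype}
Let $f:X\to B$ be a surjective morphism of projective manifolds, with $\dim B\geq2$. If $f$ is of general type, then so is $f_m:X_m\to B_m$ for every $m\geq1$.
\end{theorem}

For (3), the proof in \cite{CCR} uniformizes the orbifold base by a Galois cover and changes base. We only need a curve $C\subset X$ dominating $B$: the variety $C_m$ is special for large $m$ and dominates $B_m$, and this forces $X_m$ to be special. The bounds on $m$ found in \cite{CCR} follow from the same argument (Remark \ref{bounds}). The arithmetic of this exceptional case is studied in \cite{BJL}.

Apart from classical facts, we use only Bogomolov's theorem and the existence of the core, both recalled in Section \ref{bogomolov}. The material of Section \ref{sectspecial} is essentially due to Campana; we include proofs of the two propositions we need. The norm of Section \ref{sectnorm} is a multiplicative analogue of Mumford's trace of a form along a family of zero-cycles \cite{Mum69}. The inequality $p(\ell-1)\geq \ell$ plays the part of the Reid--Tai inequality verified in \cite{AA03}.

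\section{Notations and conventions}

Varieties are complex, irreducible and projective. A \emph{fibration} is a dominant rational map with irreducible general fibre, fibres being taken on a model where the map is a morphism.

\subsection{Symmetric products}
We write $X_m=X^m/\mathfrak S_m$, and denote its points by $[x_1,\dots,x_m]$. A map $f:X\to B$ induces $f_m:X_m\to B_m$. The birational class of $X_m$ depends only on that of $X$. If $X$ is smooth, then $X_m$ is smooth wherever the $x_j$ are pairwise distinct.

\subsection{Pluriforms}
A \emph{pluriform} on a variety $V$ is a rational section of some $(\Omega^p_V)^{\otimes k}$. It is \emph{$k$-canonical} if $p=\dim V$. It is \emph{regular} if it is holomorphic on one, and hence on every, smooth projective model of $V$. Dominant rational maps pull regular pluriforms back to regular pluriforms. We shall also use the following local version.

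\begin{lemma}\label{pullback}
Let $s$ be a regular pluriform on $V$, and let $u:U\to V$ be a holomorphic map from a connected complex manifold, with $u(U)\not\subset\Sing V$. Then $u^*s$ is holomorphic on $U$.
\end{lemma}

\begin{proof}
Take a resolution of $V$ which is an isomorphism over the smooth locus. The map $u$ lifts to it meromorphically, hence holomorphically outside codimension $2$. Hartogs' theorem gives the result.
\end{proof}

\section{Special varieties}\label{sectspecial}

\subsection{Bogomolov sheaves and the core}\label{bogomolov}
Let $V$ be smooth. By Bogomolov \cite{Bog79}, an invertible subsheaf $\calL\subset\Omega_V^p$ has $\kappa(\calL)\leq p$. It is a \emph{Bogomolov sheaf} if it is saturated and $\kappa(\calL)=p>0$. A variety is \emph{special} if its smooth models carry no Bogomolov sheaf.

\begin{definition}\label{defgt}
A dominant rational map $f:V\dashrightarrow Z$, with $p=\dim Z>0$, is \emph{of general type} if, for some $k\geq1$, there are nonzero rational $k$-canonical forms $\eta_0,\dots,\eta_p$ on $Z$ such that the $f^*\eta_i$ are regular on $V$ and the functions $\eta_1/\eta_0,\dots,\eta_p/\eta_0$ are algebraically independent.
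\end{definition}

For $V$ smooth, let $\calL_f\subset\Omega^p_V$ be the saturated invertible subsheaf which generically equals $f^*K_Z$. The $f^*\eta_i$ are sections of $\calL_f^{\otimes k}$, so $\calL_f$ is a Bogomolov sheaf when $f$ is of general type. For fibrations the converse holds, and the definition agrees with the one by orbifold bases (see \cite[Proposition 1.25]{Cam04} and \cite[\S2.4]{BJR}). We rely on two standard results.

\begin{itemize}
\item[(A)] Every Bogomolov sheaf is $\calL_f$ for some fibration $f$ of general type (\cite{Bog79}, \cite[Theorem 2.26]{Cam04}). So a variety is special if and only if it has no map of general type.
\item[(B)] Every variety $V$ has a fibration, its \emph{core map}, whose very general fibre is special, and which is either constant or of general type \cite[Theorems 3.3 and 5.8]{Cam04}.
\end{itemize}

By (A), a variety dominated by a special one is special. The product of an abelian variety and a projective space is special too. Indeed, its tangent bundle is globally generated, so $\Omega^p$ embeds in a trivial bundle, and its invertible subsheaves have $\kappa\leq0$.

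\subsection{Fibrations with special fibres}

\begin{proposition}[{\cite[Theorem 2.7]{Cam04}}]\label{factor}
Let $h:V\dashrightarrow T$ be a fibration whose very general fibre is special. Then every map of general type $f:V\dashrightarrow Z$ factors as $f=g\circ h$, with $g:T\dashrightarrow Z$ rational.
\end{proposition}

\begin{proof}
We may assume that $V,T,Z$ are smooth and that $f,h$ are morphisms. Let $F$ be a very general fibre of $h$, and put $p=\dim Z$ and $j=\dim f(F)$. We must show that $j=0$, so suppose $j>0$.

The conormal bundle $E$ of $F$ is trivial. Hence the subbundle $G=\bigwedge^{p-j}E\wedge\Omega^j_V|_F$ of $\Omega^p_V|_F$ has a quotient $\bigwedge^{p-j}E\otimes\Omega_F^j$ which is a sum of copies of $\Omega^j_F$. At a general point of $F$, the $p$-plane $f^*\Omega_Z$ has a $j$-dimensional image in $\Omega_F$, so it meets $E$ in dimension $p-j$. Therefore $\calL_f|_F$ maps into $G$, with nonzero image in that quotient, and so it embeds in $\Omega_F^j$.

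On the other hand, the functions $\eta_i/\eta_0$ of Definition \ref{defgt} define a generically finite map on $Z$, and $f(F)$ contains a general point of $Z$. Thus $\kappa(\calL_f|_F)\geq j$. The saturation of $\calL_f|_F$ in $\Omega^j_F$ is then a Bogomolov sheaf on $F$, a contradiction.
\end{proof}

In particular, two fibrations of general type with special very general fibres factor through each other. \emph{Any such fibration is therefore the core map}, up to birational equivalence.

The next statement is a variant of a result of \cite[\S2]{Cam04} on special subvarieties dominating the base of a fibration. Given $h:V\to T$, we say that $v:W\to T$ \emph{lifts locally} to $V$ if each point of $W$ has a connected analytic neighbourhood $U$ with a holomorphic map $u:U\to V$ such that $h\circ u=v|_U$.

\begin{proposition}\label{criterion}
Let $h:V\to T$ be a holomorphic fibration whose very general fibre is special, with $h(\Sing V)\neq T$. Suppose that there is a special projective manifold $W$ and a surjective morphism $v:W\to T$ which lifts locally to $V$. Then $V$ is special.
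\end{proposition}

\begin{proof}
Suppose that $f:V\dashrightarrow Z$ is of general type, with forms $\eta_i$ as in Definition \ref{defgt}. By Proposition \ref{factor}, $f=g\circ h$. Let $u:U\to V$ be a local lift of $v$. Since $v(U)$ is Zariski dense in $T$, we have $u(U)\not\subset\Sing V$. By Lemma \ref{pullback}, $(g\circ v)^*\eta_i=u^*(f^*\eta_i)$ is holomorphic on $U$. These open sets cover $W$, so $g\circ v$ is of general type, which contradicts the specialness of $W$.
\end{proof}

\begin{corollary}\label{product}
A product of special manifolds is special.
\end{corollary}

\begin{proof}
Apply the proposition to a projection $F\times W\to W$, with $v=\mathrm{id}_W$.
\end{proof}

\section{The core of a symmetric power}

\subsection{The norm of a pluriform}\label{sectnorm}
We begin with the local computation. Let $P$ be a polydisc centred at $0$, with coordinates $(t,w)=(t,w_2,\dots,w_d)$. Fix $\ell\geq1$, and let $\gamma(t,w)=(e^{2\pi i/\ell}t,w)$. For a form $\alpha$ on $P$, put
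\[
\Pi(\alpha)=\alpha\wedge\gamma^*\alpha\wedge\dots\wedge(\gamma^{\ell-1})^*\alpha .
\]

\begin{lemma}\label{local}
If $\omega=\alpha_1\wedge\dots\wedge\alpha_p$ is a product of $p\geq2$ holomorphic $1$-forms, then $\Pi(\omega)$ is divisible by $t^{\ell-1}$.
\end{lemma}

\begin{proof}
We may assume $\ell\geq2$. Let $I$ be the ideal generated by $t$ and $dt$ in the algebra of holomorphic forms on $P$. Modulo $I$, the map $\gamma^*$ is the identity. For a $1$-form $\alpha$ we have $\alpha\wedge\alpha=0$, and therefore
\[
\Pi(\alpha)=\alpha\wedge(\gamma^*\alpha-\alpha)\wedge\dots\wedge\big((\gamma^{\ell-1})^*\alpha-\alpha\big)\in I^{\ell-1}.
\]
Hence $\Pi(\omega)=\pm\,\Pi(\alpha_1)\wedge\dots\wedge\Pi(\alpha_p)\in I^{p(\ell-1)}\subset I^\ell$. As $dt\wedge dt=0$, the ideal $I^\ell$ is generated by $t^\ell$ and $t^{\ell-1}dt$.
\end{proof}

Now let $\pi:Y'\to Y$ be a generically finite surjective morphism of degree $m$ between projective manifolds. Consider a nonzero pluriform on $Y'$ of the shape
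\begin{equation}\label{decomp}
s=\varphi\,\omega^{\otimes k},\qquad \omega=\alpha_1\wedge\dots\wedge\alpha_p,\qquad k\text{ even},
\end{equation}
where $\varphi$ is a rational function and the $\alpha_i$ are rational $1$-forms. Near a general point of $Y$, the map $\pi$ has $m$ local inverses $\sigma_1,\dots,\sigma_m$. We define the \emph{norm} of $s$ by
\[
N(s)=\Big(\prod_{j=1}^m\sigma_j^*\varphi\Big)\,\big(\sigma_1^*\omega\wedge\dots\wedge\sigma_m^*\omega\big)^{\otimes k}.
\]
Since $k$ is even, this does not depend on the order of the $\sigma_j$. It does not depend on the expression \eqref{decomp} either, because the only freedom, on each sheet, is to replace $(\varphi,\omega)$ by $(\psi^{-k}\varphi,\psi\omega)$ for a function $\psi$. So $N(s)$ is a section of $(\Omega_Y^{mp})^{\otimes k}$ over a dense Zariski open subset of $Y$.

\begin{proposition}\label{norm}
If $p\geq2$ and $s$ is holomorphic on $Y'$, then $N(s)$ extends holomorphically to $Y$.
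\end{proposition}

\begin{proof}
The saturated subsheaf of $\Omega_{Y'}$ generically spanned by the $\alpha_i$ is a subbundle outside an algebraic subset $\Sigma$ of codimension $\geq2$. Near a point outside $\Sigma$, we may take for the $\alpha_i$ a local frame of this subbundle. Then $\omega$ does not vanish, so $\varphi$ is holomorphic as well.

Remove from $Y$ the set $\pi(\Sigma)$, the points with infinite fibre, and the singular locus of the branch divisor. These have codimension $\geq2$, so by Hartogs' theorem it suffices to extend $N(s)$ near the remaining points. Such a point is the centre of a small polydisc, with coordinates $(y,w)$, over which $\pi$ is finite, and unramified outside $\{y=0\}$. Its preimage is therefore a disjoint union of polydiscs $P$, on each of which $\pi(t,w)=(t^\ell,w)$ for some $\ell=\ell(P)$. After shrinking, $\varphi$ and the $\alpha_i$ can be chosen holomorphic on each $P$.

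If $\sigma$ is one local inverse with values in $P$, the others are the $\gamma^j\circ\sigma$. Together they contribute the factor $\sigma^*\Pi(\omega)$ to the exterior product defining $N(s)$. By Lemma \ref{local} and the identity $\ell\, t^{\ell-1}dt=\pi^*dy$, this factor has locally bounded coefficients with respect to $dy,dw_2,\dots,dw_d$. So $N(s)$ is locally bounded near $\{y=0\}$, and it extends by Riemann's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gentype}]
Let $p=\dim B$, and let $\eta\neq0$ be a rational $k$-canonical form on $B$, with $k$ even. The $k$-canonical form $\mathrm{pr}_1^*\eta\otimes\dots\otimes\mathrm{pr}_m^*\eta$ on $B^m$ is $\mathfrak S_m$-invariant, so it comes from a rational $k$-canonical form $\eta^{(m)}$ on $B_m$. We claim that \emph{if $f^*\eta$ is regular, then so is $f_m^*\eta^{(m)}$}.

Let $Y$ be a resolution of $X_m$. Choose a smooth model $Y'$ of $X\times X_{m-1}$ on which addition of cycles and the first projection induce morphisms $\pi:Y'\to Y$ and $q:Y'\to X$. Then $\pi$ has degree $m$, and the maps $q\circ\sigma_j$ send a general cycle to its $m$ points. The holomorphic pluriform $s=q^*f^*\eta$ has the shape \eqref{decomp}, because $\eta$ has top degree on $B$. By construction $N(s)=f_m^*\eta^{(m)}$, so the claim follows from Proposition \ref{norm}.

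Now take $\eta_0,\dots,\eta_p$ as in Definition \ref{defgt}. Multiplying them all by $\eta_0$, we may assume that $k$ is even. Put $z_i=\eta_i/\eta_0$. The claim applies to $\eta_0$ and to $\eta_i+\lambda\eta_0$, for $1\leq i\leq p$ and $\lambda\in\C$, and we have
\[
\frac{(\eta_i+\lambda\eta_0)^{(m)}}{\eta_0^{(m)}}\big([b_1,\dots,b_m]\big)=\prod_{j=1}^m\big(z_i(b_j)+\lambda\big).
\]
As $\lambda$ varies, the field generated by these ratios contains the elementary symmetric functions of $z_i(b_1),\dots,z_i(b_m)$, for each $i$. The $mp$ algebraically independent functions $z_i(b_j)$ on $B^m$ are thus algebraic over it. Hence $mp=\dim B_m$ of the ratios are algebraically independent, and $f_m$ is of general type.
\end{proof}

\subsection{The core map}\label{sectcore}
We return to the setting of Theorem \ref{main}. The statement is birational, so we assume that $B$ is smooth and that $c$ is a morphism.

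\begin{lemma}\label{fibres}
If $p\geq1$, then $c_m$ is a fibration whose very general fibre is special, and $c_m(\Sing X_m)\neq B_m$.
\end{lemma}

\begin{proof}
If $b_1,\dots,b_m$ are pairwise distinct, the fibre over $[b_1,\dots,b_m]$ lies in the smooth locus of $X_m$ and is isomorphic to $X_{b_1}\times\dots\times X_{b_m}$. For very general $b_j$, it is special by Corollary \ref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
If $X$ is special, so is $X^m$ by Corollary \ref{product}, and hence so is its image $X_m$.

If $p\geq2$, then $c_m$ is of general type by Theorem \ref{gentype}, so $X_m$ is not special. Its very general fibre is special by Lemma \ref{fibres}. It is therefore the core map, as noted after Proposition \ref{factor}.
\end{proof}

\subsection{The case where the core is a curve}
We now assume that $p=1$.

\begin{proposition}\label{curve}
Let $C$ be a smooth projective curve, and let $v:C\to B$ be a nonconstant morphism which lifts locally to $X$. Then $X_m$ is special for all $m\geq g(C)$.
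\end{proposition}

\begin{proof}
By the Abel--Jacobi theorem, the manifold $C_m$ is birational to $\Jac(C)\times\PP^{m-g(C)}$, so it is special. The morphism $v_m:C_m\to B_m$ is surjective, and it lifts locally to $X_m$. Indeed, the support of a given cycle of $C_m$ lies in a disjoint union $U$ of discs on which $v$ has a lift $u:U\to X$, and $u_m$ lifts $v_m$ near this cycle. By Lemma \ref{fibres}, Proposition \ref{criterion} applies to $c_m$ and $v_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (3)]
Let $C$ be the normalization of any irreducible curve in $X$ not contracted by $c$. The map $C\to B$ lifts globally to $X$, so $X_m$ is special for $m\geq g(C)$. The manifold $X$ itself is not special, since $c$ is of general type.
\end{proof}

\begin{remark}\label{bounds}
Proposition \ref{curve} also gives the bounds of \cite{CCR}. Let $t_b$ be the least multiplicity of a component of the fibre of $c$ over $b\in B$. Near a general point of such a component, $c$ is given by $x\mapsto x_1^{t_b}$ in suitable coordinates. So $v$ lifts locally as soon as its ramification indices over each $b$ are divisible by $t_b$. One may thus take for $C$ the Galois cover of the orbifold base used in \cite{CCR}. If all $t_b$ equal $1$, one may take $C=B$, and $X_m$ is special for $m\geq g(B)$.

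In the other direction, it is classical that $B_m$ is of general type for $m<g(B)$. In that range $c_m$ is of general type, and it is the core map of $X_m$ by Lemma \ref{fibres}.
\end{remark}

\end{document}
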